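\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{The fast scrambling bound for the BFSS and BMN matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

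\begin{document}

\begin{abstract}
We study thermal states of the BFSS and BMN matrix models, including their fermions, at arbitrary temperature and 't~Hooft coupling. The Gauss law is either omitted or imposed on any fixed fraction, less than one, of the $N$ colors. In the presence of a confining infrared regulator, we prove that all bounded observables of two disjoint matrix blocks approximately commute up to the time $\frac{\beta}{2\pi}\log N^2-O(1)$. As a consequence, the Hayden--Preskill protocol cannot retrieve information from such a block any earlier. This is the lower bound conjectured by Sekino and Susskind, with the coefficient predicted for black holes. We also prove the Maldacena--Shenker--Stanford chaos bound for these models without a factorization hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the speed at which information spreads in the quantum mechanics of large matrices. The central example is the Banks--Fischler--Shenker--Susskind (BFSS) model \cite{BFSS}, with Hamiltonian
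\begin{equation}\label{eq:BFSS}
H=-\frac12\Delta-\frac{\lambda}{2N}\sum_{1\le I<J\le 9}\Tr\,[x^I,x^J]^2+H_{\mathrm F}(x).
\end{equation}
The coordinates $x^1,\dots,x^9$ are traceless Hermitian $N\times N$ matrices and $\lambda>0$ is the 't~Hooft coupling. The last term couples them linearly to sixteen matrices of Majorana fermions. Since \eqref{eq:BFSS} has continuous spectrum \cite{dWLN}, thermal states exist only after the flat directions of the potential have been closed off. One may do this with a confining potential or with the mass deformation of Berenstein, Maldacena and Nastase (BMN) \cite{BMN}. For large $N$ and low temperature the model is expected to describe a black hole with entropy $S$ of order $N^2$.

Hayden and Preskill \cite{HP} observed that a message thrown into an old black hole can be decoded from a few further quanta of radiation as soon as it has been scrambled. Sekino and Susskind \cite{SS} conjectured that scrambling takes a time of order at least $\beta\log S$ at inverse temperature $\beta$, and that the model \eqref{eq:BFSS} attains this bound. Computations in gravity \cite{ShSt,MSS} give the value $\frac{\beta}{2\pi}\log S$. Our subject is the lower bound. The difficulty is that the interaction is \emph{unbounded} and couples each matrix entry to \emph{all} others, while the fermions prevent the use of a positive path integral.

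One approach rests on Lieb--Robinson bounds. Lashkari, Stanford, Hastings, Osborne and Hayden \cite[App.~C]{LSHOH} obtained a logarithmic bound for a substitute of \eqref{eq:BFSS} built from bounded operators, and left the actual Hamiltonian open; see also \cite[Sect.~5]{CL}. Lucas and Osborne \cite{LO} treated a purely fermionic caricature at infinite temperature. The time scale in such bounds is set by the coupling constants, not by $\beta$. Vikram, Shou and Galitski \cite{VSG} proved a speed limit for general Hamiltonians. It concerns sustained entanglement, and is logarithmic in the entropy of the subsystem rather than in that of the whole system.

A second approach, due to Maldacena, Shenker and Stanford \cite{MSS}, uses the analyticity of an out-of-time-order correlator in a strip; see also \cite{Kundu}. It bounds the growth rate of this correlator by $2\pi/\beta$, assuming that time-ordered correlators factorize. Ma, Li and Deng \cite{MLD} recently removed this assumption for finite-dimensional systems. For the Sachdev--Ye--Kitaev model and for random spin systems with $n$ sites, they showed that thermal commutators stay small up to the time $(1-\varepsilon)\frac{\beta}{2\pi}\log n$. This is the closest earlier work, and we use two of its ideas. The first is that averaging over both operators turns the time-ordered correlator into an autocorrelation function. The second is that a derivative at the boundary of the strip is an equal-time double commutator.

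We prove the following two results for the matrix models, at every temperature and coupling.
\begin{enumerate}[label=(\alph*)]
\item The out-of-time-order correlator of the matrix entries differs from its time-ordered value by a relative error of at most $CN^{-2}\cosh(2\pi t/\beta)$. For the ungauged models, $C$ stays bounded as the confining potential is removed.
\item In a confining potential, arbitrary bounded observables of two disjoint blocks of fixed size approximately commute in the thermal state for $|t|\le\frac{\beta}{2\pi}\log N^2-C$. During this time, a message deposited in one block cannot be decoded from the other block together with a purification of the entire thermal state.
\end{enumerate}
The colors that label the blocks have to be exempt from the Gauss law, since otherwise a block is not a subsystem. We require that a fixed, arbitrarily small fraction of the colors be exempt. The strict $SU(N)$ singlet sector is not covered (see Remark~\ref{rmk:gauge}), and we prove no upper bound on the scrambling time.

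The analytic argument applies to the positions, whose double commutator with $H$ does not see the potential, and to the fermions, for which we sum the double commutators before estimating them. The momenta need a different treatment. We approximate a translation by two large opposite kicks separated by a short time, and control the error uniformly in $N$ through the passivity of the Gibbs state. This requires only a second moment of the matrices. In this part we propagate a local moment by a Gr\"onwall argument and then cut off the local excitation number, as is done for lattice bosons in \cite{KVS,DLL}.

Section~\ref{sec:frame} defines the models and establishes the static estimates. Result (a) is the content of Section~\ref{sec:chaos}, and (b) that of Section~\ref{sec:comm}. In both, the theorems are stated first and the proofs follow.

\section{The framework}\label{sec:frame}

Let $\g_N$ be the real vector space of traceless Hermitian $N\times N$ matrices, and write $|x|^2=\Tr x^*x$. The configuration space is $\g_N^9$. For $e=(I,T)$ with $1\le I\le9$ and $T\in\g_N$, we set $x_e=\Tr(Tx^I)$ and $p_e=-\ui\partial_e$. The Majorana operators $\psi_v$ are self-adjoint, depend linearly on $v\in\R^{16}\otimes\g_N$, and satisfy $\{\psi_v,\psi_w\}=2\langle v,w\rangle$. They act on the fermionic Fock space $\mathscr F_N$ over $\C^8\otimes\g_N$. We write $v=(\alpha,T)$ for the product of the $\alpha$-th basis vector of $\R^{16}$ with $T$, and $\psi_a$ for the operators belonging to an orthonormal basis.

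On $\sH_N=L^2(\g_N^9)\otimes\mathscr F_N$ we consider
\begin{equation}\label{eq:H}
H=-\frac12\Delta+V(x)+H_{\mathrm F}(x),\qquad H_{\mathrm F}(x)=\frac{\ui}{4}\sum_{a,b}h_{ab}(x)\psi_a\psi_b .
\end{equation}
With $g=\sqrt{\lambda/N}$ and $\mu\ge0$, the potential and the real antisymmetric matrix $h$ are
\begin{align*}
V(x)&=\frac12\sum_{(I,J,K)}\Big|\frac\mu3x^I+\ui g[x^J,x^K]\Big|^2+\frac{g^2}{2}\sum_{I<J,\ J\ge4}\big|[x^I,x^J]\big|^2\\
&\quad+\frac{\mu^2}{72}\sum_{I\ge4}|x^I|^2+N\sum_{I}\Tr\varphi\big(x^I/\sqrt N\big),\\
h(x)&=g\sum_I\gamma^I\otimes\ui\ad x^I+\frac\mu4\gamma^1\gamma^2\gamma^3\otimes1 .
\end{align*}
The first sum runs over the cyclic permutations of $(1,2,3)$, and the $\gamma^I$ are real symmetric $16\times16$ gamma matrices. For $\varphi=0$ this is the BFSS Hamiltonian if $\mu=0$ and the BMN Hamiltonian if $\mu>0$.

\begin{defn}
A \emph{regulator} is a smooth function $\varphi:\R\to[0,\infty)$ that equals $m^2u^2/2$ for large $|u|$, with some $m>0$.
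\end{defn}

A mass term is a regulator. So is a wall that vanishes on an arbitrarily long interval, which leaves the Hamiltonian unchanged as long as the eigenvalues of $x^I/\sqrt N$ lie in that interval. We always assume that $\varphi$ is a regulator, or that $\varphi=0$ and $\mu>0$. We put
\[
M=\mu^2/9+\|\varphi''\|_\infty .
\]
The parameters $\beta,\lambda,\mu,\varphi$ are fixed. Constants $C,c>0$ may depend on them, but depend on $N$ only if this is indicated.

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace norm and the Hilbert--Schmidt norm. For a real matrix $(c_{ab})$ with vanishing diagonal we have
\begin{equation}\label{eq:ferm}
\Big\|\sum_{a,b}c_{ab}\psi_a\psi_b\Big\|\le\|(c_{ab})\|_1,\qquad\text{and}\qquad\|h(x)\|_1\le CN(N+|x|).
\end{equation}
For the first bound, note that only the antisymmetric part of the matrix contributes, and bring it to normal form. The second follows from $\|h\|_1\le4N\|h\|_2$ and $\|\ad x^I\|_2^2=2N|x^I|^2$.

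\begin{lm}\label{lm:domain}
The operator $H$ is essentially self-adjoint on the space $\sS$ of $\mathscr F_N$-valued Schwartz functions. Its spectrum is discrete, and its eigenvalues grow at least like a positive power of their index. Moreover, $\bigcap_jD(H^j)=\sS$ as Fr\'echet spaces.
\end{lm}

\begin{proof}
We first check that
\begin{equation}\label{eq:coercive}
V+H_{\mathrm F}\ge c_N|x|^2-C_N .
\end{equation}
With a regulator this follows from \eqref{eq:ferm}. For the BMN model it goes back to \cite{BGR}, and can be seen as follows. It suffices to bound the first sum in $V$ from below by $c_Nr^2-C_N$, where we may assume $r=|x^1|\ge|x^2|,|x^3|$. This is clear if $g|[x^1,x^J]|\ge\mu r$ for $J=2$ or $J=3$, so assume the contrary. Being traceless, $x^1$ has a gap of length at least $rN^{-3/2}$ between two consecutive eigenvalues. Let $P$ be its spectral projection above this gap. Then $\Tr Px^1\ge rN^{-3/2}/2$, and $|Px^J(1-P)|\le C_N$ for $J=2,3$. The latter implies $|\Tr P[x^2,x^3]|\le C_N$. Hence $\Tr P(\frac\mu3x^1+\ui g[x^2,x^3])\ge c_Nr-C_N$, as required.

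The rest is standard for smooth potentials with polynomially bounded derivatives that satisfy \eqref{eq:coercive}. Semiboundedness gives essential self-adjointness, and comparison with a harmonic oscillator gives the eigenvalue bound. For $u\in D(H)$ and a bounded smooth weight $w>0$ with $|\nabla w|\le jw$, the IMS formula yields
\[
c_N\big\||x|wu\big\|^2\le\Re\langle wu,wHu\rangle+C_{N,j}\|wu\|^2 .
\]
By induction, all elements of $\bigcap_jD(H^j)$ are square integrable against every polynomial weight. Elliptic regularity extends this to their derivatives.
\end{proof}

\subsection{Observables}

The group $SU(N)$ acts on $\g_N$ by conjugation. The induced unitary representation on $\sH_N$ commutes with $H$. We choose $2\le Q\le N$ and impose the Gauss law for the subgroup $G=SU(N-Q)$ acting on the last $N-Q$ colors. That is, the physical Hilbert space $\sH$ consists of the $G$-invariant vectors in $\sH_N$.

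Let $\q\subseteq\g_N$ be the copy of $\g_Q$ in the upper left corner. From now on, $e=(I,T)$ and $v=(\alpha,T)$ always have $T\in\q$ and $|T|=1$. The fields $x_e,p_e,\psi_v$ then act on $\sH$, and $SU(Q)$ is a global symmetry.

\begin{rmk}\label{rmk:gauge}
For $Q=N$ we obtain the ungauged model. Maldacena and Milekhin \cite{MM} argue that it has the same gravity dual as the singlet sector; see \cite{BHRV} for numerical evidence. In general, $\sH$ is the singlet sector of $\sH_N\otimes L^2(SU(N)/G)$, by Frobenius reciprocity. It thus describes the fully gauged model together with a static reference frame for $Q$ colors. Our bounds have the same leading coefficient for every fixed ratio $Q/N>0$, but they make no statement about $Q=0$.
\end{rmk}

Let $k\ge2$ and $Q\ge2k$. The first and the second \emph{block} are the copies of $\g_k$ in $\q$ on the colors $1,\dots,k$ and $k+1,\dots,2k$. There are normal representations $\pi_1,\pi_2$ of $\cL(\sH_k)$, the bounded operators on $\sH_k$, on the space $\sH$, which send the positions, momenta and fermions to those of the respective block. This lets us keep an observable fixed as $N\to\infty$. An operator is \emph{homogeneous} if it is even or odd in the fermions. For homogeneous $A,B$, the symbol $[A,B\}$ denotes the anticommutator if both are odd, and the commutator otherwise.

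Finally, $\cA$ denotes the algebra of $G$-invariant operators that, together with their adjoints, map $\sS$ continuously into itself. It contains the fields, their exponentials $\ue^{\ui\xi x_e}$ and $\ue^{\ui\eta p_e}$, and, by Lemma~\ref{lm:domain}, the operators $H$ and $\ue^{\ui tH}$. Let $E_i$ be the eigenvalues of $H$ on $\sH$. By the same lemma, for $A\in\cA$ and every $l$ there is an $l'$ such that the matrix elements in an eigenbasis satisfy
\begin{equation}\label{eq:matrix}
|A_{ij}|+|A_{ji}|\le C_{N,A,l}\,(1+|E_i|)^{l'}(1+|E_j|)^{-l}.
\end{equation}
This justifies the cyclic permutations and differentiations under the traces below.

\subsection{States}

On $\sH$ we define
\begin{gather*}
\rho=Z^{-1}\ue^{-\beta H},\qquad\omega(A)=\Tr\rho A,\qquad\Omega=\rho^{1/2},\qquad y=\rho^{1/4},\\
\tau_t(A)=\ue^{\ui tH}A\ue^{-\ui tH},\qquad\|A\|_\omega=\omega(A^*A)^{1/2}=\|A\Omega\|_2,
\end{gather*}
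where $Z$ normalizes the trace. As a vector in the space $\sH\otimes\overline{\sH}$ of Hilbert--Schmidt operators, $\Omega$ is the thermofield double state. The spectral measure of $L=[H,\,\cdot\,]$ in the vector $A\Omega$ is $\nu_A=\sum_{i,j}|A_{ij}|^2\rho_{jj}\,\delta_{E_i-E_j}$. It satisfies
\begin{equation}\label{eq:KMS}
\nu_A(-\mathrm ds)=\ue^{-\beta s}\nu_{A^*}(\mathrm ds),\qquad\|yAy\|_2^2=\int\ue^{-\beta s/2}\,\nu_A(\mathrm ds).
\end{equation}
The \emph{work} performed by a unitary $U\in\cA$ is
\[
\cW(U)=\omega(U^*HU-H)=\int s\,\nu_U(\mathrm ds).
\]
It is nonnegative by the Gibbs variational principle. This property is called passivity \cite{PW}.

For $e=(I,T)$ we introduce
\[
\Phi_e=\ui[p_e,H]=\partial_e(V+H_{\mathrm F}),\qquad f_e(x)=M+g^2\sum_{J\ne I}\big|[T,x^J]\big|^2 .
\]
The second derivative of the regulator term in the direction $e$ is an average of difference quotients of $\varphi'$, and so is at most $\|\varphi''\|_\infty$. Therefore $\partial_e^2V\le f_e$. Since $f_e$ does not depend on $x^I$ and $H_{\mathrm F}$ is affine in $x$, we obtain for $\eta\in\R$
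\begin{equation}\label{eq:shift}
\ue^{\ui\eta p_e}H\ue^{-\ui\eta p_e}\le H+\eta\Phi_e+\tfrac12\eta^2f_e .
\end{equation}
Moreover, $\|\ad T\|^2\le2$ implies
\begin{equation}\label{eq:gradf}
|\nabla f_e|^2\le8g^2f_e .
\end{equation}
The next lemma bounds velocities and forces in a perturbed state by the work needed to prepare it.

\begin{lm}\label{lm:passive}
Let $U\in\cA$ be unitary, let $\omega_U=\omega(U^*\cdot U)$, and let $F$ be a real $G$-invariant polynomial in $x$. Then
\begin{gather}
\int|s|\,\nu_U(\mathrm ds)\le\cW(U)+\beta^{-1},\label{eq:absL}\\
\omega_U(\ui[H,F])^2\le2\cW(U)\,\omega_U(|\nabla F|^2),\qquad\omega_U(\Phi_e)^2\le2\cW(U)\,\omega_U(f_e).\label{eq:force}
\end{gather}
\end{lm}

\begin{proof}
By \eqref{eq:KMS}, the left side of \eqref{eq:absL} equals $\cW(U)+2\int_{s>0}s\ue^{-\beta s}\nu_{U^*}(\mathrm ds)$, and $\nu_{U^*}$ is a probability measure. Next, passivity gives, for all $\xi\in\R$,
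\[
0\le\cW(\ue^{\ui\xi F}U)=\cW(U)+\xi\,\omega_U(\ui[H,F])+\tfrac12\xi^2\omega_U(|\nabla F|^2).
\]
Hence the discriminant is nonpositive. The last inequality follows in the same way from $\cW(\ue^{-\ui\eta p_e}U)\ge0$ and \eqref{eq:shift}.
\end{proof}

\begin{defn}
Let $0<q\le1$ and $R>0$. The Gibbs state $\omega$ is \emph{$(q,R)$-confined} if $Q\ge qN$ and $\omega(|x|^2)\le RN^2$.
\end{defn}

\begin{lm}\label{lm:moment}
If $\varphi$ is a regulator, there is an $R$ such that $\omega(|x|^2)\le RN^2$ for all $N$ and $Q$.
\end{lm}

\begin{proof}
Let $H_0=-\frac12\Delta+\frac{m^2}{8}|x|^2$. From $\varphi(u)\ge m^2u^2/2-C$ and \eqref{eq:ferm} we get
\[
H\ge H_0+\tfrac{m^2}{8}|x|^2-CN^2.
\]
The free energy of $H_0$ on $\sH_N$ is at least $-CN^2$. With $S(\rho)$ the entropy of $\rho$, the variational principle gives
\[
-\beta^{-1}\log Z=\omega(H)-\beta^{-1}S(\rho)\ge\tfrac{m^2}{8}\,\omega(|x|^2)-CN^2 .
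\]
The normalized product of $\ue^{-|x|^2/2}$ with the Fock vacuum belongs to $\sH$. In this state $|x|^2$ and $g^2|[x^I,x^J]|^2$ have expectations $O(N^2)$, and hence so does $H$. Thus $-\beta^{-1}\log Z\le CN^2$.
\end{proof}

The global symmetry converts this estimate into bounds for individual matrix entries.

\begin{lm}\label{lm:local}
Let $d=Q^2-1$ and $r=\omega(|x|^2)/d$. Then
\begin{gather*}
\omega(x_e^2)\le r,\qquad\omega(f_e)\le M+2\lambda r,\qquad\omega(p_e^2)\le\beta^{-1}+\tfrac12\sqrt{M+2\lambda r},\\
\cW(\ue^{\ui\xi x_e})=\tfrac12\xi^2,\qquad\cW(\ue^{\ui\eta p_e})\le\tfrac12\eta^2\omega(f_e),\qquad\cW(\psi_v)\le\omega(\|h\|_1)/d .
\end{gather*}
For fixed $\xi,\eta$, all these quantities are uniformly bounded over the $(q,R)$-confined states.
\end{lm}

\begin{proof}
The expressions $\omega(x_e^2)$, $\omega(f_e)-M$ and $\cW(\psi_v)=\omega(\psi_v[H,\psi_v])$ are $SU(Q)$-invariant quadratic forms in $T$. By Schur's lemma, each equals its average over an orthonormal basis of $\q$. This gives the first bound, and the second follows from $\sum_T|[T,x^J]|^2\le2N|x^J|^2$. The last one follows from \eqref{eq:ferm} and
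\begin{equation}\label{eq:Hpsi}
[H,\psi_a]=\ui\sum_bh_{ba}\psi_b .
\end{equation}
Stationarity gives $\omega(p_e)=\omega(\Phi_e)=0$. Together with \eqref{eq:shift}, this yields the other two statements about the work.

The bound on $\omega(p_e^2)$ is an inequality of Harris type \cite{Harris}. The moments $m_j$ of $\nu_{x_e}$ are $m_1=\frac12$, $m_2=\omega(p_e^2)$ and $m_3=\frac12\omega(\partial_e^2V)$. For odd $j$, \eqref{eq:KMS} shows that $m_j=\int|s|^j\tanh(\beta|s|/2)\,\nu_{x_e}(\mathrm ds)$. Now $\coth u\le1+1/u$ and the Cauchy--Schwarz inequality give $m_2\le2m_1/\beta+\sqrt{m_1m_3}$. The final assertion follows from \eqref{eq:ferm} and $d\ge\frac34q^2N^2$.
\end{proof}

\section{The chaos bound}\label{sec:chaos}

In this section we bound the out-of-time-order correlator of the matrix entries. Let $x_1,\dots,x_n$, with $n=9(Q^2-1)$, be the operators $x_e$ for which $T$ runs through an orthonormal basis of $\q$. Following \cite{MSS}, we distribute the density matrix evenly between the operators and define
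\[
\mathcal O(t)=\sum_{a,b}\Tr\big[y\,\tau_t(x_a)\,y\,x_b\,y\,\tau_t(x_a)\,y\,x_b\big],\qquad\mathcal O_{\mathrm{to}}=\sum_{a,b}\Tr\big[\Omega x_ax_b\Omega x_bx_a\big].
\]
The time-ordered value $\mathcal O_{\mathrm{to}}$ takes the place of the factorized value in \cite{MSS}. We abbreviate $\kappa=2\pi/\beta$.

\begin{thm}\label{thm:chaos}
Let $\sigma^2=n^{-1}\sum_a\omega(x_a^2)$. For all $t\in\R$,
\begin{equation}\label{eq:chaos}
0\le1-\frac{\mathcal O(t)}{\mathcal O_{\mathrm{to}}}\le\frac{\beta}{2\pi}\,\frac{\ue^{\beta/(2\sigma^2)}}{n\sigma^2}\cosh\kappa t .
\end{equation}
The right side is at most $CN^{-2}\cosh\kappa t$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q=N$. Here $C$ depends only on $\beta$, $\lambda$ and an upper bound for $M$.
\item $\omega$ is $(q,R)$-confined. Here $C$ also depends on $q$ and $R$.
\end{enumerate}
\end{thm}

\begin{rmk}
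In both cases, every limit point of $N^2(1-\mathcal O(t)/\mathcal O_{\mathrm{to}})$ as $N\to\infty$ is bounded by $C\ue^{\kappa|t|}$. The Lyapunov exponent is therefore at most $2\pi/\beta$. Case (i) includes the BMN model without regulator. It also allows the mass terms to tend to zero with $N$ at any rate.
\end{rmk}

The proof rests on the following inequality, which will be used again in Section~\ref{sec:comm}. It combines the double average and the boundary derivative of \cite{MLD} with the Poisson formula for the strip.

\begin{prop}\label{prop:sum}
Let $(A_a)$ be a finite family of symmetric elements of $\cA$ with $A_aA_b=s_{ab}A_bA_a$, where $s_{ab}=s_{ba}\in\{\pm1\}$. Define
\begin{gather*}
\Gamma_{ab}=s_{ab}A_b[H,A_a]-[H,A_a]A_b,\qquad J=\sum_{a,b}\Tr[\Omega\Gamma_{ab}\Omega A_bA_a],\qquad K=\sum_aA_a\Omega A_a,\\
D(t)=\sum_{a,b}\big\|y\big(\tau_t(A_a)A_b-s_{ab}A_b\tau_t(A_a)\big)y\big\|_2^2 .
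\end{gather*}
Then
\begin{equation}\label{eq:sum}
\int_\R D(t)\,\frac{\cosh\kappa t}{\sinh^2\kappa t}\ud t\le\frac{\beta^2}{2\pi}J,
\end{equation}
and, for all $t\in\R$,
\begin{equation}\label{eq:center}
0\le\|K\|_2^2-\sum_{a,b}s_{ab}\Tr\big[(y\tau_t(A_a)yA_b)^2\big]\le\frac{\beta}{2\pi}J\cosh\kappa t .
\end{equation}
\end{prop}

\begin{proof}
For $0\le\Re z\le\beta/2$ let
\[
F(z)=Z^{-1}\sum_{a,b}s_{ab}\Tr\Big[\big(\ue^{-(\beta/2-z)H}A_a\ue^{-zH}A_b\big)^2\Big].
\]
In an eigenbasis of $H$, each trace is a sum over four energies. Since $\Re z$ or $\beta/2-\Re z$ is at least $\beta/4$, two non-adjacent energies are exponentially damped, and \eqref{eq:matrix} controls the other two. The series and its derivative therefore converge absolutely and uniformly. Hence $F$ is bounded and continuously differentiable on the closed strip, and holomorphic inside. Exchanging $a$ and $b$ shows that $F(\beta/2-z)=F(z)$ and $F(\bar z)=\overline{F(z)}$.

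Put $Y_{ab}=y\tau_t(A_a)A_by$. By cyclicity,
\[
F(\ui t)=\sum_{a,b}s_{ab}\Tr Y_{ab}^2,\qquad\sum_{a,b}\|Y_{ab}\|_2^2=\Tr[K\tau_t(K)]\le\|K\|_2^2 .
\]
Consider the bounded harmonic function $u=\|K\|_2^2-\Re F$. We find
\begin{equation}\label{eq:Du}
D(t)=\sum_{a,b}\|Y_{ab}-s_{ab}Y_{ab}^*\|_2^2=2\Tr[K\tau_t(K)]-2\Re F(\ui t)\le2u(\ui t),
\end{equation}
with equality at $t=0$. Thus $u(\ui t)\ge0$ and $u(0)=0$. Differentiation gives
\[
F'(0)=2\sum_{a,b}s_{ab}\Tr\big[\Omega[H,A_a]A_b\Omega A_aA_b\big].
\]
The complex conjugate of this trace is $-\Tr[\Omega A_b[H,A_a]\Omega A_bA_a]$. Using $s_{ab}A_aA_b=A_bA_a$, we obtain $\Re F'(0)=-J$. In other words, $u(\ell)/\ell\to J$ as $\ell\downarrow0$.

The symmetries of $F$ imply $u(\beta/2+\ui t)=u(-\ui t)=u(\ui t)$. Adding the Poisson kernels of the two edges, we have for $0<\ell<\beta/2$
\begin{equation}\label{eq:Poisson}
u(\ell+\ui t)=\frac2\beta\int_\R\frac{\sin(\kappa\ell)\cosh\kappa(t-t')}{\sinh^2\kappa(t-t')+\sin^2(\kappa\ell)}\,u(\ui t')\ud t' .
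\end{equation}
We set $t=0$, divide by $\ell$ and apply Fatou's lemma. This yields
\begin{equation}\label{eq:Fatou}
\frac{4\pi}{\beta^2}\int_\R u(\ui t')\,\frac{\cosh\kappa t'}{\sinh^2\kappa t'}\ud t'\le J,
\end{equation}
and \eqref{eq:sum} follows from \eqref{eq:Du}.

The expression in \eqref{eq:center} is $u(\beta/4+\ui t)$, because $F$ is real on the center line. There the integrand in \eqref{eq:Poisson} is $u(\ui t')/\cosh\kappa(t-t')\ge0$. As $u(\ui t')$ is even, we may symmetrize the kernel, and
\[
\frac12\sum_\pm\frac{1}{\cosh\kappa(t\pm t')}=\frac{\cosh\kappa t\,\cosh\kappa t'}{\cosh^2\kappa t+\sinh^2\kappa t'}\le\cosh\kappa t\,\frac{\cosh\kappa t'}{\sinh^2\kappa t'} .
\]
Now \eqref{eq:center} follows from \eqref{eq:Fatou}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
We apply Proposition~\ref{prop:sum} with $A_a=x_a$. Then $\Gamma_{ab}=\delta_{ab}$, $J=n\sigma^2$ and $\|K\|_2^2=\mathcal O_{\mathrm{to}}$. The measure $\nu=\sum_a\nu_{x_a}$ has mass $n\sigma^2$ and first moment $n/2$. By \eqref{eq:KMS} and Jensen's inequality,
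\[
\|K\|_2\ge\Tr[\Omega K]=\int\ue^{-\beta s/2}\,\nu(\mathrm ds)\ge n\sigma^2\ue^{-\beta/(4\sigma^2)} .
\]
Together with \eqref{eq:center}, this proves \eqref{eq:chaos}.

It remains to bound $\sigma^2$ from below; compare Polchinski's estimate \cite{Pol}. The uncertainty principle and Lemma~\ref{lm:local} give
\[
\sigma^2\Big(\beta^{-1}+\tfrac12\sqrt{M+2\lambda r}\Big)\ge\tfrac14 .
\]
In case (i) we have $r=9\sigma^2$, and in case (ii) $r$ is bounded. Either way $\sigma^2\ge c$, with the asserted dependence of the constant.
\end{proof}

\section{Commutator bounds and information retrieval}\label{sec:comm}

Theorem~\ref{thm:chaos} concerns one particular correlator, which contains fractional powers of $\rho$. We now turn to ordinary thermal expectations and to arbitrary observables of the two blocks. The following is our main result.

\begin{thm}\label{thm:main}
Fix $k\ge2$, $q\in(0,1]$ and $R>0$. For all homogeneous $A,B\in\cL(\sH_k)$ and $\varepsilon>0$ there is a constant $C$ such that
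\begin{equation}\label{eq:main}
\big\|[\tau_t(\pi_1A),\pi_2B\}\big\|_\omega\le\varepsilon\qquad\text{whenever}\qquad|t|\le\frac{\beta}{2\pi}\log N^2-C,
\end{equation}
for all $N\ge Q\ge2k$ for which $\omega$ is $(q,R)$-confined.
\end{thm}

\begin{rmk}
If $\varphi$ is a regulator, the moment condition holds by Lemma~\ref{lm:moment}, and only $Q\ge qN$ is needed. There is no hypothesis on the phase of the system. For the BMN model with $\varphi=0$ we do not claim that the moment condition holds.
\end{rmk}

We apply the theorem to the protocol of Hayden and Preskill \cite{HP}. The system starts in the state $\Omega\in\sH\otimes\overline{\sH}$, where the second factor represents the early radiation. Alice holds a message in a finite-dimensional space $\mathscr K$. At time zero she applies to the first block and the message a unitary $U$ on $\sH_k\otimes\mathscr K$ that is even in the fermions. For instance, she may swap a qubit into the block. The state then evolves by $\ue^{-\ui tL}$. At time $t$, Bob receives the second block and all of $\overline{\sH}$.

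This defines a channel $\mathcal E_t$ from states on $\mathscr K$ to states on $\sH_k\otimes\overline{\sH}$. Let $\mathcal E^0$ be the channel obtained for $U=1$. Its output does not depend on its input.

\begin{cor}[No early retrieval]\label{cor:HP}
Fix $k,q,R$ as above. For every $U$ and $\varepsilon>0$ there is a constant $C$ such that, for all $(q,R)$-confined states with $Q\ge2k$, the diamond norm satisfies
\[
\|\mathcal E_t-\mathcal E^0\|_\diamond\le\varepsilon\qquad\text{whenever}\qquad0\le t\le\frac{\beta}{2\pi}\log N^2-C .
\]
In particular, no decoder recovers a qubit with entanglement fidelity above $\frac14+\varepsilon$ at these times.
\end{cor}

It is convenient to phrase both statements in terms of sequences. For the rest of the article we fix a sequence of triples $(N,Q,t)$ with $Q\ge2k$, whose Gibbs states are $(q,R)$-confined, such that
\begin{equation}\label{eq:seq}
\delta:=N^{-2}\ue^{\kappa|t|}\longrightarrow0 .
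\end{equation}
The sequence index is suppressed, and ``uniformly'' refers to it. We have to show that the norms in Theorem~\ref{thm:main} and Corollary~\ref{cor:HP} tend to zero. Indeed, counterexamples for $C=1,2,\dots$ would form such a sequence.

We also need a local cutoff. Let $P\in\cL(\sH_k)$ be the spectral projection of the oscillator $-\Delta+|x|^2$ on $\sH_k$ for the interval $[0,\Lambda]$. It is even and has finite rank. Lemma~\ref{lm:local} and Markov's inequality give, uniformly,
\begin{equation}\label{eq:cutoff}
\|1-\pi_1P\|_\omega+\|1-\pi_2P\|_\omega\le C\Lambda^{-1/2}.
\end{equation}
The corollary follows quickly from the theorem, so we prove it first.

\begin{proof}[Proof of Corollary~\ref{cor:HP}]
Let $\chi\in\mathscr K\otimes\mathscr K'$ be a unit vector, where $\mathscr K'$ is a reference system, and put $\Psi=\Omega\otimes\chi$. The state at time $t$ is $U_t\Psi$, with $U_t=\tau_{-t}(\pi_1U)$. We must show that
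\[
\langle U_t\Psi,OU_t\Psi\rangle-\langle\Psi,O\Psi\rangle\longrightarrow0,
\]
uniformly in $\chi$ and in the contractions $O$ acting on the second block and on $\overline{\sH}\otimes\mathscr K'$.

The unitary $U$ is a finite matrix with even entries in $\cL(\sH_k)$. Theorem~\ref{thm:main} therefore gives $\sup_\chi\|[U_t,\pi_2B]\Psi\|\to0$ for every $B\in\cL(\sH_k)$. Take $B=P$ and use \eqref{eq:cutoff}. This shows that replacing $O$ by $(\pi_2P)O(\pi_2P)$ changes both expectations by at most $C\Lambda^{-1/2}+o(1)$.

The new operator is a finite sum $\sum_j\pi_2(B_j)O_j$. Here the $B_j$ are fixed matrix units on the range of $P$, and the $O_j$ are contractions on $\overline{\sH}\otimes\mathscr K'$. Since $O_j$ commutes with $U_t$, the $j$-th term contributes $\langle U_t\Psi,O_j[\pi_2B_j,U_t]\Psi\rangle=o(1)$ to the difference. We conclude by letting $\Lambda\to\infty$. The last assertion holds because a constant qubit channel has entanglement fidelity $\frac14$.
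\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first show that, for operators that are uniformly continuous in time, approximate commutation relations can be multiplied and the factors $y$ can be removed. Proposition~\ref{prop:sum} then gives the theorem for single positions and fermions. Next we approximate exponentials of momenta by exponentials of positions at two nearby times. The cutoff \eqref{eq:cutoff} finally extends the result to all observables.

\begin{defn}
A norm-bounded sequence of operators $A$ on $\sH$ is \emph{null} if $\|A\|_\omega\to0$. It is \emph{regular} if $\|\tau_s(A)-A\|_\omega\to0$ uniformly as $s\to0$.
\end{defn}

Both properties are preserved by linear combinations and by arbitrary sequences of time translations. A null sequence stays null when multiplied from the left by a bounded one. For a unitary $U\in\cA$, the inequality $|\ue^{\ui a}-1|^2\le2|a|$ and \eqref{eq:absL} give
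\[
\|\tau_s(U)-U\|_\omega^2\le2|s|\big(\cW(U)+\beta^{-1}\big).
\]
By Lemma~\ref{lm:local}, the sequences $\ue^{\ui\xi x_e}$, $\ue^{\ui\eta p_e}$ and $\psi_v$ are thus regular. The next lemma is familiar from the theory of ultraproducts of von Neumann algebras \cite{AH}. We include the short proof.

\begin{lm}\label{lm:regular}
Let $A$ be regular.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\varepsilon>0$ there is a $C_\varepsilon$ such that $\|BA\|_\omega\le\varepsilon\|B\|+C_\varepsilon\|B\|_\omega$ holds uniformly, for all bounded $B$. In particular, $BA$ is null if $B$ is null.
\item If $B$ is regular, then so is $BA$.
\item If $\|yAy\|_2\to0$, then $A$ is null.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\phi_a$ be the centered Gaussian density of variance $a^2$, and put $A_a=\int\phi_a(s)\tau_s(A)\ud s$. For small $a$ we have $\|A-A_a\|_\omega\le\varepsilon$ uniformly. A comparison of matrix elements shows that
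\[
A_a\Omega=\Omega A_a',\qquad A_a'=\int\phi_a(s+\ui\beta/2)\tau_s(A)\ud s,\qquad\|A_a'\|\le\ue^{\beta^2/(8a^2)}\|A\| .
\]
Hence $\|BA_a\|_\omega\le\|A_a'\|\,\|B\|_\omega$, which proves (i). For (ii), apply (i) to the last term in
\[
\tau_s(BA)-BA=\tau_s(B)\big(\tau_s(A)-A\big)+\big(\tau_s(B)-B\big)A .
\]
Finally, \eqref{eq:KMS} gives $\|A_a\|_\omega^2=\int\ue^{-a^2s^2}\nu_A(\mathrm ds)\le\ue^{\beta^2/(16a^2)}\|yAy\|_2^2$, and (iii) follows.
\end{proof}

We call a matrix $T\in\q$ \emph{elementary} if it has rank two and nonzero eigenvalues $\pm1/\sqrt2$. Such matrices span each block. An \emph{elementary operator} is one of
\[
\cos(\xi x_{(I,T)}),\qquad\sin(\xi x_{(I,T)}),\qquad\psi_{(\alpha,T)},
\]
with $T$ elementary.

\begin{lm}\label{lm:pair}
Let $A$ and $B$ be fixed elementary operators of the first and the second block, respectively. Then
\begin{equation}\label{eq:pair}
\int_\R\big\|y[\tau_{t'}(A),B\}y\big\|_2^2\,\ue^{-\kappa|t'|}\ud t'\le CN^{-2}.
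\end{equation}
Moreover, $[\tau_{t+s}(A),\tau_{s'}(B)\}$ is null for all fixed $s,s'\in\R$.
\end{lm}

\begin{proof}
Let $T_{ij}$ be the matrix with entries $1/\sqrt2$ at $(i,j)$ and $(j,i)$, and zero elsewhere. We form a family $(A_a)$ from copies of $A$, with its matrix replaced by $T_{ij}$ for $i<j\le Q/2$, and copies of $B$, with its matrix replaced by $T_{ij}$ for $Q/2<i<j\le Q$. The $T_{ij}$ are orthonormal. So Proposition~\ref{prop:sum} applies, with $s_{ab}=-1$ for two distinct fermions and $s_{ab}=1$ otherwise. The family has at most $N^2$ members.

We claim that $J\le CN^2$. If $A_a$ and $A_b$ are functions of $x$, then $\Gamma_{ab}=\nabla A_a\cdot\nabla A_b$. This vanishes for $a\ne b$ and is bounded for $a=b$. If exactly one of the two is a fermion, then $\Gamma_{ab}=0$. Let $S$ be the set of fermionic indices, and complete the corresponding vectors to an orthonormal basis. The term with $a=b\in S$ equals $2\cW(\psi_a)$, which is bounded by Lemma~\ref{lm:local}. All these terms together contribute at most $CN^2$.

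For distinct $a,b\in S$, equation \eqref{eq:Hpsi} gives $\Gamma_{ab}=2\ui h_{ab}(x)$. Extend $\Omega$ by zero to $\sH_N$, and let $\Omega(x,x')$ be its matrix-valued integral kernel. The sum of the remaining terms is
\[
\iint\Tr_{\mathscr F_N}\Big[\Omega(x,x')^*\,\Omega(x,x')\sum_{a,b\in S}2\ui h_{ab}(x)\psi_b\psi_a\Big]\ud x\ud x' .
\]
We apply \eqref{eq:ferm} for each fixed $x$. The absolute value is then at most $2\omega(\|h\|_1)\le CN^2$, which proves the claim.

Any two pairs of elementary matrices with orthogonal ranges are conjugate under $SU(Q)$. Hence every pair consisting of a copy of $A$ and a copy of $B$ contributes exactly $\|y[\tau_{t'}(A),B\}y\|_2^2$ to $D(t')$. There are at least $cN^4$ such pairs. Since $\cosh a/\sinh^2a\ge\ue^{-|a|}$, the bound \eqref{eq:pair} follows from \eqref{eq:sum}.

For the second statement we may take $s=s'=0$, because $t+s-s'$ also satisfies \eqref{eq:seq}. By \eqref{eq:pair} there is a time $t'\in[t,t+\sqrt\delta]$ with
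\[
\big\|y[\tau_{t'}(A),B\}y\big\|_2^2\le C\sqrt\delta .
\]
By Lemma~\ref{lm:regular}\,(ii) and (iii), $[\tau_{t'}(A),B\}$ is null. The sequence $\tau_t(A)-\tau_{t'}(A)$ is null because $A$ is regular. By Lemma~\ref{lm:regular}\,(i), so is its graded commutator with $B$.
\end{proof}

In the next lemma each of the two kicks performs work of order $s^{-2}$ on the Gibbs state. The point of the proof is that their combined work stays bounded.

\begin{lm}\label{lm:kick}
For every $\eta\in\R$ there is a $C$ such that, uniformly and for all $0<s\le1$,
\[
\Big\|\ue^{\ui\eta p_e}-\ue^{\ui\eta^2/(2s)}\,\tau_s\big(\ue^{\ui\eta x_e/s}\big)\,\ue^{-\ui\eta x_e/s}\Big\|_\omega^2\le Cs .
\]
\end{lm}

\begin{proof}
For $0\le\theta\le1$ define the unitary
\[
U_\theta=\ue^{\ui\theta\eta^2/(2s)}\ue^{\ui\eta x_e/s}\ue^{-\ui\theta sH}\ue^{-\ui\eta x_e/s}=\ue^{-\ui\theta(sH-\eta p_e)}\in\cA .
\]
The product of kicks in the statement, with its phase, is $\ue^{\ui sH}U_1$. Write $\omega_\theta=\omega_{U_\theta}$ and $w(\theta)=\cW(U_\theta)$. We bound $w$ in three steps.

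First, $sH-\eta p_e$ is conserved and $\omega(p_e)=0$. Hence \eqref{eq:force} with $F=x_e$ gives
\[
sw=\eta\,\omega_\theta(p_e)\le|\eta|\sqrt{2w},\qquad\text{that is,}\qquad s\sqrt w\le\sqrt2\,|\eta| .
\]
Second, this rough bound suffices to propagate the moment $f_e$. Since $[p_e,f_e]=0$, the estimates \eqref{eq:force} and \eqref{eq:gradf} yield
\[
\frac{\mathrm d}{\mathrm d\theta}\omega_\theta(f_e)=s\,\omega_\theta(\ui[H,f_e])\le4gs\sqrt{w\,\omega_\theta(f_e)}\le4\sqrt2\,g|\eta|\sqrt{\omega_\theta(f_e)} .
\]
By Lemma~\ref{lm:local}, we conclude that $\omega_\theta(f_e)\le C$ on $[0,1]$. Third, the force bound in \eqref{eq:force} now gives
\[
w'(\theta)=-\eta\,\omega_\theta(\Phi_e)\le C\sqrt{w(\theta)} .
\]
As $w(0)=0$, we obtain $w\le C$ on $[0,1]$, independently of $s$.

Consider the unit vectors $a_\theta=\ue^{\ui\theta\eta p_e}\Omega$ and $b_\theta=U_\theta\Omega\,\ue^{\ui\theta sH}$. Right multiplication by $\ue^{\ui\theta sH}$ commutes with $L$. Therefore \eqref{eq:absL}, Lemma~\ref{lm:local} and the bound on $w$ imply
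\[
\langle a_\theta,|L|a_\theta\rangle+\langle b_\theta,|L|b_\theta\rangle\le C .
\]
We have $a_\theta'=\ui\eta p_ea_\theta$ and $b_\theta'=(\ui\eta p_e-\ui sL)b_\theta$, so that
\[
\Big|\frac{\mathrm d}{\mathrm d\theta}\langle a_\theta,b_\theta\rangle\Big|=s\,|\langle a_\theta,Lb_\theta\rangle|\le Cs .
\]
Since $a_0=b_0$, this gives $\|a_1-b_1\|_2^2\le Cs$. Finally, $\ue^{\ui sH}U_1\Omega=\ue^{\ui sL}b_1$, and
\[
\|\ue^{\ui sL}b_1-b_1\|_2^2\le2s\langle b_1,|L|b_1\rangle\le Cs .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $A,B\in\cL(\sH_k)$ write $A_1=\tau_t(\pi_1A)$ and $B_2=\pi_2B$. We show that $[A_1,B_2\}$ is null for successively larger classes of operators.

\emph{Products of fields.} Let $\mathcal G_1$ consist of the sequences $\tau_{t+s}(A)$, with $s$ fixed and $A$ elementary in the first block. Let $\mathcal G_2$ consist of the sequences $\tau_{s}(B)$, with $s$ fixed and $B$ elementary in the second block. All of them are regular, and graded commutators between $\mathcal G_1$ and $\mathcal G_2$ are null by Lemma~\ref{lm:pair}. This extends to the algebras generated by $\mathcal G_1$ and $\mathcal G_2$. Indeed, the graded commutator of two products is a finite sum of terms $XYX'$ with $X$ bounded, $Y$ null and $X'$ regular, and these are null by Lemma~\ref{lm:regular}.

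Let $e=(I,T)$ with $T$ elementary in the first block. By Lemma~\ref{lm:kick}, $\tau_t(\ue^{\ui\eta p_e})$ differs from an even element of the algebra generated by $\mathcal G_1$ by an operator $Y_s$ with $\|Y_s\|\le2$ and $\|Y_s\|_\omega\le C\sqrt s$. For regular $X$, Lemma~\ref{lm:regular}\,(i) shows that $\|[Y_s,X]\|_\omega\to0$ uniformly as $s\to0$. We may therefore add the regular sequences $\tau_t(\ue^{\ui\eta p_e})$ to $\mathcal G_1$, and graded commutators with $\mathcal G_2$ remain null. The same argument then lets us add the corresponding exponentials of the second block to $\mathcal G_2$.

Let $W(\zeta)$, $\zeta\in\g_k^9\times\g_k^9$, be the Weyl operators on $\sH_k$. Up to a phase, each is a finite product of exponentials $\ue^{\ui\xi x_e}$ and $\ue^{\ui\eta p_e}$ with elementary $T$. The elementary fermions generate $\cL(\mathscr F_k)$. Hence $[A_1,B_2\}$ is null if $A$ and $B$ have the form $W(\zeta)\otimes X$ with homogeneous $X\in\cL(\mathscr F_k)$.

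\emph{Compact operators.} By dominated convergence, the conclusion extends to homogeneous finite sums of operators $\int\phi(\zeta)W(\zeta)\ud\zeta\otimes X$ with Schwartz functions $\phi$. These are norm dense among the compact operators of the same parity. So the conclusion holds for all homogeneous compact $A$ and $B$.

\emph{Bounded operators.} Let $A$ and $B$ be arbitrary homogeneous operators. Then $P$, $AP$ and $BP$ are compact. Writing $\approx$ for equality up to a null sequence, we obtain
\[
A_1B_2\,P_2P_1\approx A_1P_1B_2P_2\approx\pm B_2P_2A_1P_1\approx\pm B_2A_1\,P_1P_2,
\]
with the minus sign if both $A$ and $B$ are odd. By \eqref{eq:cutoff} and the invariance of $\omega$, both $\|1-P_1P_2\|_\omega$ and $\|1-P_2P_1\|_\omega$ are at most $C\Lambda^{-1/2}$. Consequently,
\[
\limsup\big\|[A_1,B_2\}\big\|_\omega\le C\|A\|\,\|B\|\,\Lambda^{-1/2}.
\]
Since $\Lambda$ is arbitrary, the theorem follows.
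\end{proof}

\end{document}
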